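\documentclass[11pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Con}{CD}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\innp}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hy}{\mathbf{H}^2}

\begin{document}

\title{\textbf{Reflections, traces, and conjugacy \\ in free and surface groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
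\maketitle

\begin{abstract}
\noindent Lawton, Louder, and McReynolds showed that each conjugacy class of a
free or surface group is distinguished from all other classes by its trace in
some linear representation. We give a short proof, with an explicit
representation, that uses only Poincar\'e's polygon theorem and plane
hyperbolic geometry. It also improves their bounds on the finite quotients
needed to separate conjugacy classes.
\end{abstract}

\section{Introduction}

A group is \textbf{conjugacy separable} if any two non-conjugate elements stay
non-conjugate in some finite quotient. Mal'cev \cite{Malcev} observed that, for
finitely presented groups, this solves Dehn's conjugacy problem. Free groups and
surface groups are conjugacy separable (see \cite{Stebe,Wilton}); here a
\textbf{surface group} is the fundamental group of a closed orientable surface
of genus at least two. To measure how large the quotients must be, Lawton,
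Louder, and McReynolds \cite{LLM} studied four ways in which traces can separate
the conjugacy classes of a finitely generated group $\Gamma$. Representations
below take values in $\SL(n,\C)$ for some $n$.

\begin{itemize}
\item[(A)] A single representation gives distinct traces to distinct classes.
\item[(B)] Every $\gamma\in\Gamma$ has a representation in which only the
conjugates of $\gamma$ share the trace of $\gamma$.
\item[(C)] Any finitely many classes have distinct traces in some
representation.
\item[(D)] Any two classes have distinct traces in some representation.
\end{itemize}

\noindent Each of these implies conjugacy separability \cite{BL}. Our purpose is
to give a simple proof of the main theorem of \cite{LLM}, their Theorem 1.6,
which says that free and surface groups have (B). We write $\norm{\gamma}$ for
word length in a fixed finite generating set.

\begin{thm}\label{T:B}
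Let $\Gamma$ be a free group of finite rank or a surface group. For every
$\gamma\in\Gamma$ there is a representation
$\rho\colon\Gamma\to\SL(n_\gamma,\C)$ such that
$\Tr\rho(\eta)=\Tr\rho(\gamma)$ only when $\eta$ is conjugate to $\gamma$. One
can take $n_\gamma=O(\norm{\gamma})$ for $\gamma\neq1$.
\end{thm}

The cost of separating conjugacy classes in finite quotients is recorded by the
functions $\Conj_\Gamma$ and $\Conj_{\Gamma,\gamma}$, defined in
\S\ref{S:Prelim}. For free and surface groups, \cite[Cor.~1.7]{LLM} gives
$\Conj_\Gamma(n)\preceq n^{n^2}$ and
$\Conj_{\Gamma,\gamma}(n)\preceq n^{d_\gamma}$ with
$d_\gamma\approx\norm{\gamma}^2$; see also the survey \cite{DFP}. We improve
both bounds.

\begin{thm}\label{T:Bounds}
Let $\Gamma$ be a free group of finite rank or a surface group. Then
$\Conj_\Gamma(n)\preceq n^n$, and $\Conj_{\Gamma,\gamma}(n)\preceq n^3$ for each
fixed $\gamma\in\Gamma$.
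\end{thm}

\paragraph{Property (B).}
The proof in \cite{LLM} follows Wehrfritz's construction for free groups
\cite{Wehrfritz}. It uses the theorems of Hall \cite{Hall} and Scott
\cite{Scott} to make $\gamma$ a basis element or a simple curve in a finite
cover, and takes an $\SL_2$ representation of the covering group that isolates
$\gamma^{\pm1}$. It then passes to $\SL_3$ and separates $\gamma$ from
$\gamma^{-1}$ using the dominance of word maps \cite{Borel,BLa}, chooses a generic
representation by Baire's theorem, and induces.

We use none of these results, and we do not assume conjugacy separability. We
construct a finite index subgroup $\Delta$ and a homomorphism
$\vp\colon\Delta\to\Z$ such that $\gamma$ is, up to conjugacy, the unique
shortest element of $\vp^{-1}(1)$. A Fuchsian representation detects length,
the representation induced from the character $t^{\vp}$ detects $\vp$, and the
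two together prove Theorem \ref{T:B}.

The construction starts from Scott's device of reflecting in the sides of a
right-angled polygon around the axis of $\gamma$ \cite{Scott}. The linear bound
on the size of that polygon is due to Patel \cite{Patel}, and the use of such
reflection groups to obtain retractions appears in Long--Reid \cite{LR} and
Haglund \cite{Haglund}. The closest earlier argument is that of Wilton
\cite{Wilton}, who also separates conjugacy classes by inducing a homomorphism
to $\Z$ from a finite cover. His cover depends on both classes and is built
using Scott's theorem and Niblo's theorem on double cosets \cite{Niblo}; see
\cite{KM} for an effective form of conjugacy separability. Finite covers in
which a geodesic minimizes length in its homology class also occur in Wang--Xia
\cite{WX}. We add two observations to Scott's construction. Folding onto the
polygon shortens every competitor of $\gamma$, so one cover serves for all of
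them. A parity count then places the conjugating element in the surface group.

\paragraph{Property (A).}
One says that (C) or (D) holds \textbf{uniformly} if the dimensions of the
representations can be bounded. In the last section, which is independent of
the others, we give a brief algebraic proof of \cite[Thm~1.1]{LLM}.

\begin{thm}\label{T:A}
A finitely generated group $\Gamma$ has (A) if it has (C) uniformly, or if it
has (D) uniformly in a dimension $n$ for which $\Hom(\Gamma,\SL(n,\C))$ is
irreducible.
\end{thm}

\section{Preliminaries}\label{S:Prelim}

\subsection{Separability functions}

For non-conjugate $\gamma,\eta\in\Gamma$, let $\Con(\gamma,\eta)$ be the least
order of a finite quotient in which their images are not conjugate. Its maximum
over non-conjugate pairs of length at most $n$ is $\Conj_\Gamma(n)$. Its maximum
with $\gamma$ fixed and $\norm{\eta}\le n$ is $\Conj_{\Gamma,\gamma}(n)$. The
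notation $f_1\preceq f_2$ means that $f_1(n)\le cf_2(cn)$ for some constant $c$
and all $n$.

\subsection{Right-angled polygons}

By a \textbf{polygon} we mean the intersection of a locally finite family of
closed half-planes in $\Hy$, with non-empty interior. It may have infinitely
many sides. We use the following case of Poincar\'e's theorem (see
\cite{Maskit} or \cite[Ch.~5, \S1]{VS}).

\begin{thm}[Poincar\'e]\label{T:P}
Let $Y$ be a polygon all of whose angles are $\pi/2$, and let $R$ be the group
generated by the reflections in its sides. The translates of $Y$ form a locally
finite tiling of $\Hy$ on whose tiles $R$ acts simply transitively, and each
$R$--orbit meets $Y$ exactly once. Defining relations for $R$ are $\sigma^2=1$
for each side reflection and $(\sigma\sigma')^2=1$ for each pair of adjacent
sides.
\end{thm}

In particular, any map from the side reflections to $V=(\Z/2\Z)^2$ extends to a
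homomorphism $R\to V$. We also need the standard folding inequality.

\begin{lemma}\label{L:Fold}
If $x,y\in Y$ and $v\in R$, then $d(x,vy)\ge d(x,y)$. The inequality is strict
if $v\ne1$ and $x,y$ are interior points of $Y$.
\end{lemma}

\begin{proof}
The map $\Hy\to Y$ that equals $u^{-1}$ on each $uY$ carries the segment
$[x,vy]$ to a path of the same length from $x$ to $y$. Under the extra
hypotheses this path meets $\partial Y$, while the segment $[x,y]$ does not.
\end{proof}

\subsection{Free and surface groups}\label{S:Setup}

A free group of finite rank is a retract of a surface group
$\innp{a_1,b_1,\dots,a_g,b_g \mid \prod_i[a_i,b_i]}$: kill every $b_i$ and as
many $a_i$ as necessary. Non-conjugate elements of a retract remain
non-conjugate in the whole group. So, by restricting homomorphisms, it suffices
to prove Theorems \ref{T:B} and \ref{T:Bounds} for surface groups.

Fix $g\ge2$. Let $P$ be the regular right-angled $(2g+2)$--gon and $W$ its
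reflection group. From now on a \textbf{tile} is a $W$--translate of $P$, and a
\textbf{wall} is a line containing a side of a tile. Let $\kappa\colon W\to V$
send the reflections in consecutive sides of $P$ alternately to the two basis
vectors, and set
\[ \Gamma=\ker\kappa . \]
This group preserves orientation. It acts freely, since the stabilizer in $W$
of a point of $P$ is generated by at most two consecutive reflections and so
injects under $\kappa$. The closed surface $\Hy/\Gamma$ consists of four copies
of $P$ and has Euler characteristic $4-(4g+4)+(2g+2)=2-2g$. Thus $\Gamma$ is the
surface group of genus $g$.

Every $\eta\ne1$ in $\Gamma$ translates along an axis by a distance
$\ell(\eta)>0$, and moves each point off the axis strictly further. We put
$\ell(1)=0$, and note that $\ell(\eta)=O(\norm{\eta})$. The hyperboloid model
gives a representation $\rho_0\colon\Gamma\to\SO(2,1)<\SL(3,\C)$ with
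\begin{equation}\label{E:Trace}
\Tr\rho_0(\eta)=1+2\cosh\ell(\eta).
\end{equation}

\section{Property (B): Proof of Theorem \ref{T:B}}

\subsection{A cover in which $\gamma$ is shortest}

\begin{prop}\label{P:Key}
Every $\gamma\ne1$ in $\Gamma$ lies in a subgroup $\Delta<\Gamma$ of index
$O(\ell(\gamma))$ that has a homomorphism $\vp\colon\Delta\to\Z$ with
$\vp(\gamma)=1$ and the following property. If $h\in\Delta$ and
$\ell(h)\le\ell(\gamma)$, then $\abs{\vp(h)}\le1$; if moreover $\vp(h)=1$, then
$h$ is conjugate to $\gamma$ in $\Gamma$.
\end{prop}

\begin{proof}
\emph{The polygon.} Let $\alpha$ be the axis of $\gamma$. Let $Y$ be the
intersection of all closed half-planes that are bounded by a wall and contain
$\alpha$ in their interior. Walls are locally finite and cross at right angles.
Hence $Y$ is a $\gamma$--invariant right-angled polygon, it is a union of tiles,
and it contains $\alpha$ in its interior.

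No tile $T$ with $d(T,\alpha)\ge1$ lies in $Y$. Indeed, let $q$ be the point of
$T$ nearest to $\alpha$. As $T$ is right-angled, the perpendicular from $q$ to
$\alpha$ makes an angle at most $\pi/4$ with the outward normal of some side of
$T$ through $q$. Every ray from $q$ to $\alpha$ makes an angle less than
$\operatorname{arccot}(\sinh1)<\pi/4$ with this perpendicular, by the formula
for the angle of parallelism. So the wall of that side misses $\alpha$ and
separates it from the interior of $T$.

Thus $Y$ lies within distance $D=1+\operatorname{diam}P$ of $\alpha$. The
$D$--neighborhood of $\alpha$ has area $2\ell(\gamma)\sinh D$ modulo
$\innp{\gamma}$, so the tiles of $Y$ fall into $O(\ell(\gamma))$ orbits under
$\innp{\gamma}$.

\smallskip
\emph{The subgroup.} Let $R<W$ be generated by the reflections in the sides of
$Y$. Since $\gamma$ preserves $Y$, it normalizes $R$, and
$R\cap\innp{\gamma}=1$ by Theorem \ref{T:P}. Put
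\[ H=R\rtimes\innp{\gamma},\qquad \vp(u\gamma^k)=k\quad(u\in R,\ k\in\Z). \]
Every tile can be moved into $Y$ by $R$, so $[W:H]=O(\ell(\gamma))$.

A non-trivial power of $\gamma$ preserves no line other than $\alpha$. So
conjugation by $\gamma$ permutes the side reflections of $Y$ with infinite
orbits, and we can color them red and blue so that $\sigma$ and
$\gamma\sigma\gamma^{-1}$ always have different colors. Define
$\theta\colon R\to V$ by $\theta(\sigma)=\kappa(\sigma)$ for red $\sigma$ and
$\theta(\sigma)=0$ for blue $\sigma$. Then
\begin{equation}\label{E:Parity}
\theta(u)+\theta(\gamma u\gamma^{-1})=\kappa(u)\qquad(u\in R),
\end{equation}
because both sides are homomorphisms and they agree on the side reflections. By
\eqref{E:Parity}, $\gamma$ normalizes
$R_0=\{u\in R:\kappa(u)=\theta(u)=0\}$. We take
\[ \Delta=R_0\rtimes\innp{\gamma}. \]
This is a subgroup of $\Gamma$ of index at most $16$ in $H$, and so of index
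$O(\ell(\gamma))$ in $\Gamma$.

\smallskip
\emph{Folding.} Let $h\in\Delta$ satisfy $0<\ell(h)\le\ell(\gamma)$, and put
$k=\vp(h)$. Choose $u\in R$ such that the axis of $u^{-1}hu$ contains a point
$y\in Y$, and write $u^{-1}hu=v\gamma^k$ with $v\in R$. Lemma \ref{L:Fold} gives
\[ \ell(\gamma)\ \ge\ \ell(h)\ =\ d(y,v\gamma^ky)\ \ge\ d(y,\gamma^ky)\ \ge\
\abs{k}\,\ell(\gamma). \]
Hence $\abs{k}\le1$. If $k=1$, equality holds throughout. Then $y\in\alpha$, so
$y$ and $\gamma y$ are interior points of $Y$, and Lemma \ref{L:Fold} forces
$v=1$. Therefore $h=u\gamma u^{-1}$. Finally,
$h\gamma^{-1}=u\cdot\gamma u^{-1}\gamma^{-1}$ lies in $\Delta\cap R=R_0$, so
\eqref{E:Parity} gives $\kappa(u)=\theta(h\gamma^{-1})=0$. That is,
$u\in\Gamma$.
\end{proof}

\subsection{The representation}

\begin{proof}[Proof of Theorem \ref{T:B}]
For $\gamma=1$, take $\rho=\rho_0$ and apply \eqref{E:Trace}. Otherwise, let
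$\Delta$ and $\vp$ be as in Proposition \ref{P:Key}, and let $g_1=1,\dots,g_N$
represent the left cosets of $\Delta$ in $\Gamma$. For $t\in\C^\times$, let
$\tau_t$ be the representation of $\Gamma$ induced from the character
$h\mapsto t^{\vp(h)}$ of $\Delta$. Its matrices are monomial, and
\[ \Tr\tau_t(\eta)=\sum_{i\,:\,g_i^{-1}\eta g_i\in\Delta}
t^{\vp(g_i^{-1}\eta g_i)}. \]
Let $m(\eta)$ be the number of terms in this sum with exponent $1$. The term
$i=1$ shows that $m(\gamma)>0$.

Choose $s,t\in\C$ algebraically independent over the countable field $K$
generated by the traces of $\rho_0$, and set
\[ \rho=\tau_t\oplus(\rho_0\otimes\tau_s)\oplus\chi\ \colon\
\Gamma\longrightarrow\SL(4N+1,\C), \]
where $\chi$ is the character that makes the determinant $1$. If
$\det\tau_t(\eta)=\pm t^j$, then $\det\tau_s(\eta)=\pm s^j$ with the same sign,
so $\chi(\eta)=(s^3t)^{-j}$. This monomial is neither $s$ nor $t$. Hence, in
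$\Tr\rho(\eta)\in K[s^{\pm1},t^{\pm1}]$, the coefficient of $t$ is $m(\eta)$ and
the coefficient of $s$ is $m(\eta)\Tr\rho_0(\eta)$.

Suppose that $\Tr\rho(\eta)=\Tr\rho(\gamma)$. Comparing these two coefficients
gives $m(\eta)=m(\gamma)>0$ and then, by \eqref{E:Trace},
$\ell(\eta)=\ell(\gamma)$. So $\eta$ has a conjugate $h\in\Delta$ with
$\vp(h)=1$ and $\ell(h)=\ell(\gamma)$. By Proposition \ref{P:Key}, $\eta$ is
conjugate to $\gamma$. The dimension of $\rho$ is $4N+1=O(\norm{\gamma})$.
\end{proof}

\begin{rem}
In \cite[\S5.2]{LLM}, an induced trace is treated as an integer multiple of a
single trace. In general it is a sum of different traces, since conjugates of
$\eta$ that lie in $\Delta$ need not be conjugate in $\Delta$, and the sum needs
a further argument. Inducing from a character avoids this difficulty, as the
summands are powers of $t$ and cannot cancel.
\end{rem}

\section{Efficient separation: Proof of Theorem \ref{T:Bounds}}

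\begin{proof}[Proof that $\Conj_\Gamma(n)\preceq n^n$]
Let $\gamma,\eta$ be non-conjugate of length at most $n$, labeled so that
$\ell(\eta)\le\ell(\gamma)$. Then $\gamma\neq1$. Take $\Delta$ and $\vp$ from
Proposition \ref{P:Key}, put $\Lambda=\{h\in\Delta:\vp(h)\in3\Z\}$, and let $Q$
be the permutation group induced by $\Gamma$ on $\Gamma/\Lambda$. Its degree is
$O(n)$, so $\abs{Q}\le(cn)^{cn}$ for a constant $c$. If $\gamma$ and $\eta$ had
conjugate images in $Q$, some conjugate $h$ of $\eta$ would lie in
$\gamma\Lambda$. Then $h\in\Delta$ and $\vp(h)\equiv1 \pmod 3$. Proposition
\ref{P:Key} would give $\vp(h)=1$, and then that $h$ is conjugate to $\gamma$,
a contradiction.
\end{proof}

For the second bound we reduce an integral representation modulo a small prime,
as Bou-Rabee \cite{BouRabee} does for the word problem.

\begin{proof}[Proof that $\Conj_{\Gamma,\gamma}(n)\preceq n^3$]
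In $\R^3$ with the form $x^2+y^2-z^2$, the regular right-angled hexagon has unit
normals $e_j=(\sqrt2\cos\frac{j\pi}{3},\sqrt2\sin\frac{j\pi}{3},1)$. They
generate a lattice of rank $3$, and their inner products
$2\cos\frac{(i-j)\pi}{3}-1$ are integers. So the reflections
$x\mapsto x-2\innp{x,e_j}e_j$ preserve this lattice. The group $\Gamma$ has
finite index in the surface group of genus two, which by \S\ref{S:Setup} has
finite index in the hexagon group. We obtain a cocompact Fuchsian representation
$\rho_1\colon\Gamma\to\SL(3,\Z)$ preserving an integral form of determinant
$\delta\ne0$, and \eqref{E:Trace} holds for its translation lengths.

A closed hyperbolic surface has finitely many closed geodesics of each length.
Hence only finitely many conjugacy classes share the $\rho_1$--trace of
$\gamma$. By the first bound, $\Con(\gamma,\cdot)$ is bounded on those distinct
from the class of $\gamma$. For any other $\eta$ with $\norm{\eta}\le n$, the
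integer $M=2\delta(\Tr\rho_1(\eta)-\Tr\rho_1(\gamma))$ is non-zero and satisfies
$\log\abs{M}=O(n)$, with a constant depending on $\gamma$. By Chebyshev's
estimate $\sum_{p\le x}\log p\ge c_0x$, valid for some $c_0>0$ and all $x\ge2$,
there is a prime $p=O(n)$ not dividing $M$. Modulo $p$, the traces of $\gamma$
and $\eta$ differ, and the image of $\Gamma$ lies in the special orthogonal
group of a non-degenerate ternary form over $\mathbf{F}_p$. That group has order
$p(p^2-1)=O(n^3)$.
\end{proof}

\section{Property (A): Proof of Theorem \ref{T:A}}

\begin{proof}
Adding trivial summands, we may assume that the given representations all have
dimension $n$. The matrix entries $\rho\mapsto\rho(\gamma)_{ij}$ generate a
countable $\Q$--algebra $B$ of functions on $\Hom(\Gamma,\SL(n,\C))$, and they
define a representation $\Gamma\to\SL(n,B)$. Let $S\subset B$ be the
multiplicative set generated by the differences of traces of non-conjugate
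elements. Either hypothesis gives $0\notin S$, so some prime ideal
$\mathfrak{p}$ of $B$ misses $S$. The ring $B/\mathfrak{p}$ is a countable
domain of characteristic zero and therefore embeds in $\C$. The resulting
representation $\Gamma\to\SL(n,\C)$ satisfies (A).
\end{proof}

\end{document}
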